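# Faster dynamic rank and bases, and explicit bipartite matchings in subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Brand, Kumar and Zhang maintain the rank $r$ of a dynamic matrix in time depending on $r$. With the latest matrix multiplication bounds, their times are about $r^{1.31}$ per entry update and $r^{3/2}$ per column update. We show that $\sqrt r$ entries of a column can be changed for the price of one, and that changing $r^{1-\delta}$ entries costs polynomially less than $r^{3/2}$. For dense columns, we prove that the exponent $3/2$ is unconditionally optimal for algebraic algorithms. We also maintain bases and a maximum nonsingular submatrix within the same time bounds, amortized and against an oblivious adversary. Finally, we maintain the edges of a maximum bipartite matching of size $\nu$ in $\tilde O(\nu^{1.955})$ worst-case time. This answers their question about explicit matchings for bipartite graphs.

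## 1. Results

Let $A$ be an $n\times n$ matrix over a field, and let $r=\max(2,\operatorname{rank}A)$. A *$z$-update* changes at most $z$ entries of one column, where the bound $z$ is fixed in advance. For a graph, $\nu$ is the size of a maximum matching.

Update sequences have polynomial length, and all algorithms are correct with high probability (w.h.p.). The notation $\tilde O$ hides $\operatorname{polylog}n$ factors, and $\varepsilon>0$ is an arbitrary constant.

### Best previous results

Van den Brand, Kumar and Zhang [BKZ26], building on [S07, CKL13, BNS19], state their bounds with exponents $1.405$ and $1.528$. The later matrix multiplication bounds [O26, U26, ABZ26] turn these into $1.31$ (rounded up) and $3/2+\varepsilon$. We compare against these updated bounds, omitting $\varepsilon$ and logarithms.

| Task | Previous best [BKZ26] | This paper |
|---|---|---|
| Rank, $z=r^\zeta$, $0\le\zeta\le1$ | $r^{\min(1.31+\zeta,\,1.5)}$ | $r^{\rho(\zeta)}$ |
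| Rank, $z=r^{1/2}$ | $r^{1.5}$ | $r^{1.31}$ |
| Rank, $z=r^{3/4}$ | $r^{1.5}$ | $r^{1.391}$ |
| Basis or submatrix, entry updates | $\min(n^{1.31},r^{1.5})$ | $r^{1.31}$ |
| Edges of a maximum bipartite matching | $\nu^2$ | $\nu^{1.955}$ |

Earlier subquadratic exact matching algorithms report only the size or the vertex set of a maximum matching.

For rank under column updates, the best unconditional lower bound we know of is $\Omega(n)$ [FF09]. The stronger bounds of [BNS19] rest on hinted matrix–vector conjectures, which have now been refuted in a different parameter range [AV26].

### New results

Define
$$\sigma(\zeta)=\frac{1+\zeta+\sqrt{1+(1-\zeta)^2}}2,\qquad \rho(\zeta)=\max\{1.31,\sigma(\zeta)\}.$$
Then $\rho(\zeta)=1.31$ for $\zeta\le 1/2$, and $\rho(\zeta)<3/2$ for $\zeta<1$.

**Theorem 1 (rank).** Let $\zeta=\min(1,\log_r z)$. After $\tilde O(n+\operatorname{nnz}(A)+r^{9/4+\varepsilon})$ preprocessing, the rank can be maintained in worst-case time $\tilde O(z+r^{\rho(\zeta)+\varepsilon})$ per $z$-update, against an adaptive adversary.

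The two bounds of the main theorem of [BKZ26] are the endpoints $\zeta=0$ and $\zeta=1$. Theorem 1 is polynomially faster in between. We do not improve the exponent at $\zeta=0$. At $\zeta=1$, no algebraic algorithm can improve it:

**Theorem 2 (lower bound).** Let $n^{2/3}\le z\le n$. Every algebraic algorithm over $\mathbb C$, as defined in Section 4, that maintains the rank under $z$-updates has worst-case update time $\Omega(n\sqrt z)$. This holds with unlimited preprocessing and error probability $1/3$.

The hard instances have $r=\Theta(n)$. Thus for $\zeta\ge2/3$, the exponent $\rho(\zeta)$ is within $(1-\zeta)^2/4$ of optimal in this model.

**Theorem 3 (bases).** Against an oblivious adversary, a column basis, a row basis and a maximum nonsingular submatrix can be maintained in amortized time $\tilde O(z+r^{\rho(\zeta)+\varepsilon})$ per $z$-update. The preprocessing time is that of Theorem 1 plus the cost of $r$ updates.

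The slower basis algorithms of [BKZ26] tolerate adaptive adversaries, which Theorem 3 does not claim.

**Theorem 4 (explicit matching).** In an initially empty bipartite graph under edge insertions and deletions, the edges of a maximum matching can be listed after every update in worst-case time $\tilde O(1+\nu^{2-1/22+\varepsilon})$, against an adaptive adversary.

## 2. Tools

Let $\mathrm{MM}(a,b,c)$ be the cost of an $a\times b$ by $b\times c$ product, and $\omega(a,b,c)$ the exponent of $\mathrm{MM}(N^a,N^b,N^c)$. The exponent is symmetric in its arguments. In the proofs we suppress the factors $N^\varepsilon$ in these costs.

**Fact A** ([ABZ26], following [O26, U26]). Over every field, for $a\ge b\ge c>0$, we have $\omega(a,b,c)=a+b$ if $c(a+b)\le ab$. Otherwise $\omega(a,b,c)\le(ab+bc+ca)^2/(4abc)$. In particular, $\omega(1,1,\tau)\le1+\tau+1/(4\tau)$ for $1/2\le\tau\le1$.

**Fact B** ([BKZ26, Theorem 1.2 and Section 4.2]). Suppose the rank of an $N\times N$ matrix can be maintained with preprocessing time $P(N)$ and worst-case $z$-update time $U(N,z)$. Then the rank of $A$ can be maintained against an adaptive adversary with preprocessing time $\tilde O(n+\operatorname{nnz}(A)+P(r))$ and worst-case update time $\tilde O(z+U(r,z)+P(r)/r)$.

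**Fact C** (directed expander hierarchy, [BBST24, Sections 5 and 7]). Given a simple $N$-vertex digraph, one can w.h.p. compute in time $N^{2+o(1)}$ a partition $X_0,\dots,X_\eta$ of its arcs, with $\eta=O(\log N)$, that has the following properties for some $\phi=N^{-o(1)}$.

Let $D_i$ be the digraph with arcs $X_0\cup\dots\cup X_i$, and call its strongly connected components the *level-$i$ cells*. Then $D_0$ is acyclic. For a cell $C$ of level $i\ge1$, let $X_C$ be the set of arcs of $X_i$ inside $C$. Let $\operatorname{vol}(S)$ count the endpoints of arcs of $X_C$ in $S$, with multiplicity. For every $S\subseteq C$, at least
$$\phi\min\{\operatorname{vol}(S),\operatorname{vol}(C\setminus S)\}$$
arcs of $D_i$ go from $S$ to $C\setminus S$.

**Spreading resets.** Suppose operations cost $T$, provided that a reset of cost $R$ is performed once every $q$ operations. A standard device gives worst-case cost $O(T+R/q)$. Keep two copies, half a period apart. Each copy resets during $q/4$ operations, catches up at double speed during the next $q/4$, and gives the answers during the next $q/2$.

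**Random coefficients.** Random field elements are drawn from a set of size $n^{O(1)}$, passing to an extension field if necessary. We use them only to compute quantities that do not depend on them, such as ranks and distances. An ideal run that computes these quantities exactly is independent of the coefficients, even against an adaptive adversary. By the Schwartz–Zippel lemma and a union bound, the real and ideal runs agree w.h.p.

## 3. Proof of Theorem 1

We use a two-level schedule, as in [BNS19]. The stored matrices are chosen so that, between resets, update vectors occur only in sparse products.

**Lemma 5.** Let $1\le q\le p\le N$, and let $B$ be a nonsingular $N\times N$ matrix whose inverse is given. A *request* $(u,j)$, with $\operatorname{nnz}(u)\le z$, replaces $B$ by $B+ue_j^T$ if that matrix is nonsingular, and is rejected otherwise. Requests can be processed deterministically in worst-case time
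$$O\big(pz+pq+\mathrm{MM}(N,p,q)/q+\mathrm{MM}(N,N,p)/p\big).$$

*Proof.* An epoch has $p$ requests and starts with a matrix $B_0$ and $W=B_0^{-1}$. Let $U$ have the accepted vectors $u$ as columns, and let $Y$ have the corresponding rows $e_j^TW$. With $S=I+YU$,
$$\det B=\det B_0\det S,\qquad B^{-1}=W-(WU)(S^{-1}Y).\tag{1}$$

Split the accepted requests into old ones $(U_0,Y_0)$ and at most $q$ recent ones $(U_1,Y_1)$. Store
$$Z=(I+Y_0U_0)^{-1}Y_0,\quad P=Y_1U_0,\quad Q=ZU_1,\quad T=I+Y_1U_1-PQ,$$
together with $T^{-1}$. The matrix $T$ is the Schur complement of the old block of $S$. So a request is accepted exactly when the enlarged $T$ is nonsingular.

A request appends a row to $P$ and a column to $Q$, each in time $O(pz)$. It appends a row and a column to $T$ in time $O(q(z+p))$. The block inverse formula tests the new $T$ and updates its inverse in time $O(q^2)$.

Every $q$ requests, all recent requests become old. Block elimination gives the new $Z$:
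$$S^{-1}Y=\begin{pmatrix}Z-QZ'\\ Z'\end{pmatrix},\qquad Z'=T^{-1}(Y_1-PZ).$$
This costs $O(\mathrm{MM}(N,p,q))$. At the end of the epoch, (1) gives the new $W$ in time $O(\mathrm{MM}(N,N,p))$. Spread the inner resets first, and then the outer ones. ∎

**Parameters.** Let $z=N^\zeta\le N$. The number $\tau=\sigma(\zeta)-\zeta\ge1/2$ satisfies $\tau+\zeta=1+1/(4\tau)$. Take
$$p=N^{\min(\tau,\,0.8065)},\qquad q=\min(p,N^{0.5034}).$$
Then $pz\le N^{\sigma(\zeta)}$ and $pq\le N^{1.31}$. Fact A gives
$$\omega(1,1,0.8065)-0.8065<1.31,\qquad \omega(1,0.8065,0.5034)-0.5034<1.31.$$
The first inequality and the choice of $\tau$ bound the last term of Lemma 5 by $N^{\rho(\zeta)}$. The second inequality bounds the third term when $q<p$. When $q=p$, the third term is at most the last. So a request costs $O(N^{\rho(\zeta)+\varepsilon})$.

**From singularity to rank.** We use the idea of [S07]. For an $N\times N$ matrix $A$, choose random $N\times N$ matrices $X,Y$. Let $\Delta_d$ be diagonal, with $d$ ones followed by zeros. Then
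$$\det\begin{pmatrix}A&X&0\\0&I&\Delta_d\\Y&0&I\end{pmatrix}=\det(A+X\Delta_dY),$$
and w.h.p. this is nonzero exactly when $d\ge N-\operatorname{rank}A$.

Apply Lemma 5 to this block matrix, keeping $d$ minimal. To update $A$, first increase $d$ by one unless $d=N$. Then apply the update, and decrease $d$ until a request is rejected or $d=0$. This takes $O(1)$ requests. Preprocessing takes $O(N^{9/4+\varepsilon})$ time. Fact B now gives Theorem 1. ∎

## 4. Proof of Theorem 2

An *algebraic algorithm* stores complex numbers in memory cells. It may perform arithmetic, load constants from a fixed countable field $\mathbb K\subset\mathbb C$, and test a number for zero. A division includes a zero test of its denominator. Addresses, control flow and answers may depend arbitrarily on discrete inputs, test outcomes and random bits. Reading a cell costs one step. The algorithm of Theorem 1 is of this kind.

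The proof is a dimension count, in the spirit of [FHM01]. Let $T$ be the update time and $m=\lfloor n/5\rfloor$. We may assume $z\le m$. Put
$$s=\lfloor\sqrt z\rfloor,\qquad t=s\lceil m/z\rceil\le2m/\sqrt z\le2z.$$
Partition $[m]$ into $\lceil m/z\rceil$ groups $I_g$, each of size at most $z$.

Let $M$ be an $m\times m$ matrix. Let $U$ be an $m\times t$ block diagonal matrix with one $|I_g|\times s$ block for each group, and let $w$ be a vector of length $t$. Choose the entries of $M$, of the blocks of $U$, and of $w$ algebraically independent over $\mathbb K$. Write $M_i$ for row $i$ of $M$. The matrix
$$\begin{pmatrix}I&-M&0&0\\0&I&-U&0\\0&0&I&-w\\e_i^T&0&0&-c\end{pmatrix},$$
padded with an identity block, is singular exactly when $c=c_i:=M_iUw$.

Present this matrix in three stages:

1. Preprocess it with $U,w,e_i,c$ replaced by zeros.
2. Write $U$, using $t$ updates.
3. Write $w,e_i,c$, using at most four updates.

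For each $i$, consider two runs: one with $c=c_i$, and one with $c$ transcendental over $\mathbb K(M,U,w)$. By averaging, fix the random bits so that both final answers are correct for at least $m/3$ indices $i$. Call these indices *good*.

Let $\mathbb E\subseteq\mathbb K(M)$ be generated over $\mathbb K$ by the preprocessed values that are read in stage 2. Its transcendence degree over $\mathbb K$ is at most $tT$. Put $\mathbb F=\mathbb E(U)$. After stage 2, every cell holds an element of $\mathbb K(M)$ or of $\mathbb F$.

**Claim.** For good $i$, the entries of $M_i$ have transcendence degree at most $4T/s$ over $\mathbb F$.

*Proof.* Let $b_1,\dots,b_k\in\mathbb F$, with $k\le4T$, be the values written in stage 2 that are read in stage 3 of the run with transcendental $c$.

The two runs give different answers, so they diverge at some zero test. At the first such test, a nonzero rational function of $c$ over $\mathbb K(M,w,b)$ vanishes at $c_i$. Thus $c_i$ is algebraic over $\mathbb K(M,w,b)$.

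Let $V$ be the $\mathbb F$-span of the gradients of $b_1,\dots,b_k$ with respect to the variables of $U$. Take any $\dot U\in V^\perp$, with entries in $\mathbb F$. Differentiation in direction $\dot U$ kills $\mathbb K(M,w,b)$. In characteristic zero it therefore kills $c_i$, so $M_i\dot Uw=0$. Since the entries of $w$ are independent over $\mathbb K(M,U)$, we get $M_i\dot U=0$.

Let $d_g$ be the dimension of the $\mathbb F$-span of the entries of $M_{i,I_g}$. Write
$$M_{i,I_g}=\sum_{l=1}^{d_g}\theta_l v_l,$$
where the scalars $\theta_l$ are linearly independent over $\mathbb F$, and so are the vectors $v_l\in\mathbb F^{I_g}$. Each $v_l$ is then orthogonal to each of the $s$ columns of block $g$ of $\dot U$. Hence $v_l$, placed in any one of those columns, lies in $V^{\perp\perp}=V$. These vectors are independent, so $s\sum_gd_g\le\dim V\le4T$. The transcendence degree of $M_i$ is at most $\sum_g d_g$. ∎

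The entries of the good rows are algebraically independent over $\mathbb K(U)$. Therefore
$$m^2/3\le tT+4mT/s=O(mT/\sqrt z),$$
and $T=\Omega(n\sqrt z)$. ∎

## 5. Proof of Theorem 3

A row basis and a column basis index a maximum nonsingular submatrix [BKZ26, Appendix B]. So it suffices to maintain a column basis in two settings: all updates are column $z$-updates, or all are row $z$-updates. In either setting, an update has the form $uv^T$.

A *rank oracle* is Theorem 1 applied to a matrix or to its transpose, as appropriate. We must avoid copying a new basis column into an oracle, because that would be a dense update.

### 5.1 Searching with entry updates

The next lemma is a variant of the tree gadget of [BKZ26].

**Lemma 6.** Let $C$ be a dynamic matrix with columns $c_j$. At most $m$ columns are *disabled*, and some of the disabled columns are *watched*. Given a rank oracle for $C$ bordered by $O(m)$ rows and columns, $O(\log m)$ entry updates suffice to do either of the following:

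- change the status of a column;
- find a watched column outside the span of the enabled columns, or report that there is none.

Creating or erasing the border takes $O(m)$ entry updates.

*Proof.* Regard rows as linear equations in variables $x_j$. Assign the disabled columns to distinct leaves $\ell(j)$ of a balanced binary tree with $m$ leaves. Add a variable $y_v$ for each tree node $v$, and one more variable $\lambda$. For a selected node $v^*$, append the equations
$$y_v=y_{\operatorname{parent}(v)}+[v=v^*]\lambda,\qquad x_j=\gamma_jy_{\ell(j)}\quad(j\text{ disabled}).$$
The root has no parent term. The coefficient $\gamma_j$ is random for watched columns and zero otherwise.

These equations are independent, and their solutions are parametrized by $\lambda$ and the enabled $x_j$. So the total rank equals the number of new equations plus the rank of the enabled columns together with the vector
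$$\sum_{\ell(j)\text{ below }v^*}\gamma_jc_j.$$
Compare this with the rank when no node is selected. W.h.p. this tells us whether a suitable watched column lies below $v^*$. Moving $v^*$ changes two entries, so we can descend to the leftmost suitable leaf. A status change alters $O(1)$ entries. ∎

### 5.2 Few columns matter at each sampling level

Assume $n$ is a power of two. Form $[n]=S_0\supseteq S_1\supseteq\cdots$ by keeping each element independently with probability $1/2$ at each step. W.h.p. the sets are empty after $O(\log n)$ steps.

For each consecutive pair $S'\supseteq S$, we maintain a set $J\subseteq S'\setminus S$ whose columns form a basis of $\operatorname{span}A_{S'}/\operatorname{span}A_S$. The union of these sets over all pairs is a column basis of $A$. Fix one pair, and call $j\in S'$ *exceptional* if column $a_j$ is outside $\operatorname{span}A_S$.

Divide time into phases. A phase has $k$ updates, where $k$ is the power of two with $r/4<k\le r/2$ at its start.

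**Lemma 7.** W.h.p., at most $s=O(k+\log n)$ columns are ever exceptional during a given phase.

*Proof.* Let the updates be $u_1v_1^T,\dots,u_kv_k^T$. Append the rows $v_1^T,\dots,v_k^T$ to the matrix at the start of the phase, obtaining $\hat A$. This matrix has rank at most $5k$. It is independent of the sampling because the adversary is oblivious. Every version of $A$ in the phase is a left multiple of $\hat A$. So a column that is ever exceptional is exceptional for $\hat A$.

Now use Karger's sampling argument [K98] on $\hat A$. Scan $S'$, and reveal the coin of a column only if that column is not spanned by the columns already revealed to be in $S$. Every exceptional column has its coin revealed. At most $5k$ revealed coins put their column in $S$. A Chernoff bound finishes the proof. ∎

### 5.3 Maintaining a small superset of the exceptional columns

We use dyadic hashing, as in [CM05]. Put $g=\log_2(4n)$ and $m=2g^2s$. Assign each of the fewer than $2n$ dyadic intervals of $[n]$ to $g$ independent random buckets in $[m]$.

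Except with probability at most
$$2^m(2n)^{2m}2^{-2mg}=2^{-m},$$
the following holds: for every set of at most $m/2$ buckets, fewer than $2m$ intervals have all their buckets in that set.

A column belongs to the buckets of all intervals that contain it, so to at most $g^2$ buckets. Let $b_\beta$ be a random linear combination of the columns of $S'$ in bucket $\beta$. W.h.p., $b_\beta\notin\operatorname{span}A_S$ exactly when the bucket contains an exceptional column.

At the start of a phase no bucket is *marked*. Apply Lemma 6 to $[A_S\mid b_1\cdots b_m]$, with all $b_\beta$ disabled and the unmarked ones watched. At the start and after every update, mark the buckets it finds until none is left. By Lemma 7, at most $g^2s=m/2$ buckets are marked in the phase.

Call an interval *lit* if all its buckets are marked. Let $W$ consist of those $j\in S'\setminus S$ for which every dyadic interval containing $j$ is lit. Then $W$ contains every exceptional column, only grows during the phase, and has size less than $2m$. We recompute it after each update in time $\tilde O(m)$, by descending through the lit intervals.

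### 5.4 Maintaining $J$

Keep $J\subseteq W$, starting each phase with $J=\emptyset$. The set $S'\setminus W$ contains $S$ and no exceptional column, so its columns span exactly $\operatorname{span}A_S$. After computing $W$, perform two steps.

1. *Remove redundant columns.* Apply Lemma 6 to $[A_{S'}^T\mid e_j\ (j\in W)]$, with the $e_j$ for $j\in J$ disabled and watched. Such an $e_j$ is outside the span of the enabled columns exactly when some $x$ satisfies
$$A_{S'}x=0,\qquad x_{W\setminus J}=0,\qquad x_j\ne0.$$
This says that $a_j\in\operatorname{span}A_{S\cup(J\setminus\{j\})}$. Remove such indices from $J$ one at a time.

2. *Add missing columns.* Apply Lemma 6 to $A_{S'}$, with $W\setminus J$ disabled and watched. It finds columns outside $\operatorname{span}A_{S\cup J}$. Add them to $J$ one at a time.

Now $J$ is the required basis. An update changes $\operatorname{rank}A_{S\cup J}-\operatorname{rank}A_S$ by at most two, so it causes at most two removals. Hence a phase has $O(k)$ removals and additions. Including marks and borders, the phase uses $\tilde O(k)$ entry updates to oracles of rank $\tilde O(k)$.

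Keep these oracles for every pair $(S',S)$ and every power of two $k\le n$. An update to $A$ induces $O(\log^2n)$ $z$-updates in each oracle. Create the borders and the columns $e_j$ only for the current $k$, and erase them when the phase ends. All other oracles then have rank $\tilde O(r)$ as well. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

We keep the matching inside a sparse subgraph $H$, chosen so that some augmenting path has few edges outside $H$. A dynamic matrix inverse finds those edges. The matrix records $H$ but not which edges of $H$ are matched, so long augmentations change it very little.

### 6.1 A sparse subgraph for all small flows

A *flow* in a digraph is any set $f$ of arcs. Its *excess* at a vertex is its out-degree minus its in-degree. Two flows are *equivalent* if their excesses agree. A *$K$-flow* is a flow whose positive excesses sum to at most $K$. For any vertex set, the number of arcs of a $K$-flow that leave it exceeds the number that enter it by at most $K$.

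**Lemma 8.** Given a simple $N$-vertex digraph and $1\le d\le N$, one can w.h.p. find in time $N^{2+o(1)}$ a set $H$ of $O(Nd)$ arcs with the following property. For every $K\ge1$, every set $F$ of at most $K$ arcs, and every $K$-flow avoiding $F$, some equivalent flow avoids $F$ and has at most $KN^{1+o(1)}/d$ arcs outside $H$.

The vertex order below, and the idea that expansion survives a few path reversals, come from [BBST24]. Here we need an exact, integral rerouting.

*Proof.* Compute the hierarchy of Fact C. Order the top-level cells topologically, and refine the order level by level. Every cell becomes an interval, and arcs of $D_i$ between different level-$i$ cells go forward.

Call a cell *large* if it has more than $d$ vertices, and *small* otherwise. The maximal small cells partition the vertices into intervals. Merge consecutive ones into *blocks* of size between $d$ and $2d$, where the last block may be smaller. Let $H$ consist of the arcs inside blocks. Every backward arc outside $H$ belongs to $X_C$ for some large cell $C$.

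Let $f$ be the given flow. Process the large cells in order of decreasing level. For a cell $C$ of level $i$, put
$$E'=f\cup(D_i[C]\setminus F),$$
and replace $f$ by an equivalent flow in $E'$ with the fewest arcs of $X_C$. Only arcs of $D_i[C]$ can be added. So $|f\cap X_{C'}|$ does not increase for any cell $C'$ processed earlier. We claim that after the replacement,
$$|f\cap X_C|=O(K\phi^{-1}\log N).\tag{2}$$

Let $c$ be the indicator function of $X_C$. Minimum-cost flow optimality gives integer potentials $\pi$ with
$$\pi(v)\ge\pi(u)+c(uv)\quad(uv\in f),\qquad \pi(v)\le\pi(u)+c(uv)\quad(uv\in E'\setminus f).$$
Put $S_j=\{v:\pi(v)\le j\}$, $V_j=\operatorname{vol}(S_j\cap C)$ and $V=\operatorname{vol}(C)$.

No arc of $f$ enters $S_j$, so at most $K$ arcs of $f$ leave it. Any arc of $D_i[C]\setminus(f\cup F)$ that leaves $S_j$ belongs to $X_C$ and ends at potential exactly $j+1$. There are at most $V_{j+1}-V_j$ such arcs. Expansion therefore gives
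$$V_{j+1}-V_j\ge\phi\min(V_j,V-V_j)-2K.$$

Call $j$ *central* if $\min(V_j,V-V_j)\ge4K/\phi$. At a central $j$, either $V_{j+1}\ge(1+\phi/2)V_j$ or $V-V_{j+1}\le(1-\phi/2)(V-V_j)$. So there are $O(\phi^{-1}\log N)$ central values.

Each arc $uv\in f\cap X_C$ leaves $S_j$ for $j=\pi(u)$. We count these arcs in three cases:

- Each central $j$ accounts for at most $K$ arcs.
- The arcs with $V_j<4K/\phi$ all have their tails in the largest such $S_j$. There are fewer than $4K/\phi$ of them.
- The arcs with $V-V_j<4K/\phi$ all have their heads outside the smallest such $S_j$. There are fewer than $4K/\phi$ of them.

This proves (2).

An arc inside a large cell $C$ crosses at most $2|C|/d$ block boundaries. The cells of one level are disjoint. So the final flow has $O(K\eta\phi^{-1}(N/d)\log N)$ backward crossings in total. At each of the at most $N/d$ boundaries, forward crossings exceed backward crossings by at most $K$. Every arc outside $H$ crosses a boundary, which proves the lemma. ∎

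### 6.2 A phase

A phase starts with a maximum matching $M_0$ of size $\nu$ and lasts for $K$ updates, where
$$L=\lceil\nu^{1/22}\rceil,\qquad K=\lceil\nu^{1/4}L^2\rceil.$$
Let $G$ denote the current graph.

**Discarding edges.** Initially, the vertices outside $V(M_0)$ form an independent set. Form $G'$ by keeping all edges inside $V(M_0)$ and, for each vertex of $V(M_0)$, $4K$ of its edges to the outside (all of them, if it has fewer). Apply all subsequent updates to $G'$ too.

Throughout the phase, $G'$ contains a maximum matching $M^*$ of $G$ with
$$|V(M^*)\setminus V(M_0)|\le2K,\qquad |V(M_0)\setminus V(M^*)|\le2K.\tag{3}$$
Indeed, at most $K$ augmentations turn $M_0\cap G$ into a maximum matching of $G$, and this matching satisfies (3). Suppose it uses a discarded edge at $v\in V(M_0)$. Of the $4K$ kept edges from $v$ to the outside, at most $K$ were deleted and at most $2K$ lead to covered vertices. Swap the discarded edge for one of the remaining ones. This preserves (3).

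**Active vertices.** Initially, a vertex is *active* if it lies in $V(M_0)$ or has degree more than $K$ in $G'$. The number $N$ of such vertices is between $2\nu$ and $10\nu$. We activate any other vertex just before an update touches it or it becomes matched. There are at most $4K$ activations. Inactive vertices are free (unmatched), are pairwise nonadjacent, and have degree at most $K$ in $G'$.

**The sparse subgraph.** Let $G_1$ be the initial $G'$, induced on the initially active vertices. Orient $M_0$ from right to left, and all other edges from left to right. Apply Lemma 8 with $d=\lceil N/L\rceil$. Take the union of $O(\log n)$ independent runs, so that the failure probability is polynomially small in $n$. Let $H$ be this union together with $M_0$.

Deleted edges leave $H$, and the algorithm will add other edges to it. The current matching $M$ always satisfies $M\subseteq H$.

**Lemma 9.** Whenever $M$ is not maximum, $G'$ has an augmenting path with at most $h=KL\nu^{o(1)}$ edges outside $H$.

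*Proof.* Let $F$ be the set of edges of $G_1$ updated so far, and put $M_1=M^*\cap(G_1\setminus F)$. By (3), $|M^*\setminus M_1|\le3K$.

For any arc set $f$ avoiding $F$, the excesses of $f$ determine the degrees of $(M_0\setminus F)\triangle f$, and conversely. Thus $f=M_1\triangle(M_0\setminus F)$ is an $O(K)$-flow avoiding $F$.

Replace $f$ by the equivalent flow from Lemma 8. This gives a matching in $G_1\setminus F$ on the same vertices as $M_1$, with at most $KL\nu^{o(1)}$ edges outside $H$. Add back $M^*\setminus M_1$ to obtain a maximum matching $M'$. The set $M\triangle M'$ contains an augmenting path for $M$. Its edges outside $H$ all belong to $M'$. ∎

### 6.3 Alternating distances

We build a bipartite graph $\Gamma$ on $O(\nu)$ vertices. It contains the active vertices, including $O(K)$ isolated free placeholders for future activations. The letter $u$ denotes an active left vertex, and $w$ an active right vertex.

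Add left vertices $s$ and $t$, and a left vertex $\hat w$ for each $w$. Then give every vertex $v$ introduced so far a twin $v'$ on the opposite side. The edges of $\Gamma$ are listed below. They have weight 0 unless stated otherwise.

1. The edges of $H$.
2. An edge $u\hat w'$ **of weight 1** for each edge $uw$ of $G'$ between active vertices, and an edge $\hat ww$ for each $w$.
3. Edges $su'$ for free $u$, and $w't'$ for free $w$. Also $sw$ if $w$ has an inactive neighbour in $G'$, and $ut'$ if $u$ has one.
4. Edges $ss'$, $tt'$ and $\hat w\hat w'$; edges $vv'$ for free active $v$; and an arbitrary perfect matching on the twins of the matched vertices.

The edges of type 4, together with $M$, form a perfect matching $\mu$ of weight 0. Define a digraph on the left vertices of $\Gamma$: each edge $ab\notin\mu$, with $a$ on the left, gives an arc $a\to\mu(b)$ of the same weight.

In this digraph, an unmatched edge $uw$ can be traversed as $u\to\hat w\to\mu(w)$ at cost 1. If it lies in $H$, it can also be traversed directly at cost 0. Edges of type 3 connect $s$ and $t$ to the possible ends of an augmenting path. Consequently, every simple $s$–$t$ path gives an augmenting path of $G'$. Conversely, an augmenting path with at most $h$ edges outside $H$ gives $\operatorname{dist}(s,t)\le h$.

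An activation changes $O(K)$ edges of $\Gamma$. An edge update, an addition to $H$, or an entire augmentation inside $H$ changes $O(1)$ edges, because at most two vertices switch between free and matched. In each change we perform the insertions before the deletions. So $\Gamma$ always has a perfect matching of weight 0.

Following [S04, S05], we obtain distances from a polynomial matrix inverse. Work over $\mathbb F[x]/(x^{L+1})$, where $\mathbb F$ is an extension of $\mathbb F_2$ of size $n^{O(1)}$. Let $B_{ab}=\xi_{ab}x^{\operatorname{weight}(ab)}$ for edges $ab$ of $\Gamma$, with random $\xi_{ab}$, and let all other entries be zero. W.h.p., $\det B$ has a nonzero constant term and is therefore a unit.

Taking symmetric differences with $\mu$ shows that $\operatorname{dist}(a,b)$ is the minimum weight of a perfect matching of $\Gamma-\mu(a)-b$. By the cofactor formula, w.h.p. the lowest exponent in $(B^{-1})_{\mu(a),b}$ is $\operatorname{dist}(a,b)$ when this distance is at most $L$. Otherwise the entry is zero.

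Store $B^{-1}=W-UV$, where $U$ has at most $P=\lceil\sqrt{\nu/L}\rceil$ columns. Ring operations cost $\tilde O(L)$. Fact A gives the following costs.

- **Initialization** takes $\tilde O(L\nu^{9/4})$, by Newton iteration.
- **One row or column** of $B^{-1}$ takes $\tilde O(L\nu P)$.
- **An entry update** appends a column to $U$ and a row to $V$, by the Sherman–Morrison formula. The denominator is a ratio of determinants, hence a unit. Every $P$ updates we absorb $UV$ into $W$, in time $\tilde O(L\nu^2)$. After spreading resets, the cost is $\tilde O(\nu^{3/2}L^{3/2})$.
- **A submatrix** with $\tilde O(\nu/L)$ rows and columns takes $\tilde O(\nu^2/L)$, since $\omega(1,1,1/2)=2$.

### 6.4 Processing an update

Activate the endpoints and apply the update, removing a deleted edge from $M$ and $H$. At most one augmentation is now needed.

**Step 1: locate a shortest path.** We use the sampling idea of [UY91]. Choose fresh *pivots*: $s$, $t$, and every other node independently with probability $\min(1,\Theta(\log n)/L)$. W.h.p., consecutive pivots on a fixed shortest $s$–$t$ path are at most $L$ arcs apart.

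Query all distances of at most $L$ between pivots, and run Dijkstra's algorithm on the resulting graph. If $t$ is unreachable, then $M$ is maximum. Otherwise we get a sequence of pivots of total length $\operatorname{dist}(s,t)\le h$.

**Step 2: find its weight-1 arcs.** Consider consecutive pivots $a,b$ at distance $\delta\in[1,L]$. Query all distances of at most $L$ from $a$ and to $b$. Choose a node $\hat w$ with
$$\operatorname{dist}(a,\hat w)=\delta,\qquad\operatorname{dist}(\hat w,b)=0.$$
One exists, namely the head of the last weight-1 arc on a shortest $a$–$b$ path.

All arcs into $\hat w$ have weight 1. So a scan finds an in-neighbour $u$ with $\operatorname{dist}(a,u)=\delta-1$. Record the edge $uw$, and continue with the pair $(a,u)$ until the distance is zero. Over all pairs, this takes $O(h)$ row and column queries.

**Step 3: augment.** Add the at most $h$ recorded edges to $H$. There is now an $s$–$t$ path of weight 0. Find one by graph search in time $O(|H|+\nu)$. If the corresponding augmenting path has inactive endpoints, activate them and add their path edges to $H$. Then augment $M$.

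### 6.5 Running time

Throughout the phase,
$$|H|=\tilde O(\nu^2/L)+O(Kh)=\tilde O(\nu^2/L).$$
An update makes $O(h)$ changes and row or column queries to the inverse. Building a phase costs $\tilde O(L\nu^{9/4})$. This includes forming $G'$, which scans $O(\nu+K)$ neighbours of each matched vertex. Up to a factor $\nu^\varepsilon\operatorname{polylog}n$, the time per update is
$$\frac{L\nu^{9/4}}K+\frac{\nu^2}L+KL\cdot\nu^{3/2}L^{3/2}
=O\!\left(\frac{\nu^2}L+\nu^{7/4}L^{9/2}\right)=O(\nu^{2-1/22}).$$

To make this bound worst-case, store the adjacency lists in persistent search trees. When an instance starts giving the answers, start its successor from a snapshot of the current graph and matching. If the successor's phase length is $K'$, build it during $K'/8$ updates. Let it catch up at double speed during the next $K'/8$ updates, and then switch to it. The matching size changes by only $O(K)=o(\nu)$ during a phase, so $K'\le2K$ and no instance outlives its phase. While $\nu$ is below a fixed constant, we instead rebuild $G'$ with $K=1$ for each update and search it directly.

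Finally, Lemma 8 holds simultaneously for all flows and all sets $F$. The pivots are drawn after each update, and the coefficients $\xi_{ab}$ serve only to compute exact distances. The guarantees therefore hold against an adaptive adversary. ∎
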